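\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The modified Paouris inequality\\ from the definition of log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of Lata{\l}a's modified Paouris inequality.
The multiscale counting in the original proof is replaced by a single
induction, in which an exponent moves from $1/2$ to $1$. The Paouris
inequality, which the original proof quotes, is derived in half a page from
the definition of log-concavity, using random hyperplanes and H\"older's
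inequality. No theorem about log-concave measures is assumed.
\end{abstract}

\section{Introduction}

A random vector $X$ in $\R^n$ with law $\mu$ is \emph{log-concave} if, for all
$0<\lambda<1$ and all Borel sets $A,B,D$,
\begin{equation}\label{eq:lc}
\lambda A+(1-\lambda)B\subset D
\quad\Longrightarrow\quad
\mu(D)\ge\mu(A)^\lambda\mu(B)^{1-\lambda}.
\end{equation}
By inner regularity this is equivalent to the usual definition with compact
sets. It is immediate that \eqref{eq:lc} is preserved by linear maps and by
conditioning on a closed convex set of positive measure. We write $|x|$ for
the Euclidean norm, $P_I$ for the orthogonal projection onto the coordinates
in $I$, and $\|Z\|_p=(\E|Z|^p)^{1/p}$. Put
\[
\sigma(p)=\sigma_X(p)=\sup_{|u|\le1}\|\ip uX\|_p,
\qquad
S_t=\sum_{i=1}^nX_i^2\ind_{\{|X_i|\ge t\}}.
\]
The letters $C,c$ denote positive absolute constants.

\begin{theorem}\label{thm:main}
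Let $X$ be a log-concave vector in $\R^n$ with $\E X_i^2\le1$ for all $i$, for
instance an isotropic one. Then for all $p\ge1$ and $t\ge0$,
\begin{equation}\label{eq:main}
\|S_t\|_p\le C\big(\sigma(p)^2+ne^{-ct}\big).
\end{equation}
In particular, there is an absolute constant $C_0$ such that for all $p\ge1$,
\begin{equation}\label{eq:latala}
\E\Big(\sum_{i=1}^nX_i^2\ind_{\{|X_i|\ge t\}}\Big)^p\le(C_0\sigma(p))^{2p}
\qquad\text{whenever }t\ge C_0\log\frac{n}{\sigma(p)^2}.
\end{equation}
\end{theorem}

To pass from \eqref{eq:main} to \eqref{eq:latala}, take
$C_0=\max\{1/c,\sqrt{2C}\}$. If $n\le\sigma(p)^2$, use $S_t\le S_0$. Otherwise
$t>0$ and $ne^{-ct}\le\sigma(p)^2$.

For isotropic $X$, inequality \eqref{eq:latala} is the main theorem of
Lata{\l}a \cite[Theorem~1]{La14}. The contribution of this note is the proof.

\paragraph{Previous work.}
The Paouris inequality \cite{Pa} states that
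$(\E|X|^p)^{1/p}\le C(\E|X|+\sigma(p))$ for every log-concave $X$. Its short
proof in \cite{ALLOPT} uses Gordon's minimax theorem, Gaussian concentration,
and Borell's characterization of log-concave measures by their densities.

Lata{\l}a's proof of \eqref{eq:latala} builds on the estimates for the number
of large coordinates in \cite{La11,ALLPT}, and it takes the Paouris inequality
as given. It expands a moment of $S_t$ into probabilities of intersections of
half-spaces. The terms are sorted first by the size of the probability and
then by the whole profile of successive conditional probabilities. The
profiles are counted with a combinatorial lemma, and the resulting sums are
bounded by two inductions, based on two different conditional estimates.
Lata{\l}a and Strzelecka \cite{LS} follow the same scheme in their extension
to $\ell_r$-norms.

Recently Zhang \cite{Zh} proved that
$\|N(X)\|_p\le\E N(X)+C\sup_u\|u(X)\|_p$ for every seminorm $N$, where $u$
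ranges over the linear functionals with $|u|\le N$. This much more general
theorem offers a second route to \eqref{eq:latala}: apply it to the norms
$\inf\{\rho\max_i|y_i|+|z|:x=y+z\}$, $\rho>0$, and integrate the resulting
tail bounds. Its proof uses displacement convexity of relative entropy, a
comparison of optimal couplings under mutual-information constraints, Gibbs
duality, and a one-dimensional Laplace transform estimate. The recent solution
of the Kannan--Lov\'asz--Simonovits conjecture (see \cite{BKL}) gives
exponential concentration for isotropic $X$. Applied to the distance from a
cube, this yields \eqref{eq:main} only with $p$ in place of $\sigma(p)$, which
is weaker, since $\sigma(p)$ can be of order $\sqrt p$.

\paragraph{What is new.}
Our proof uses only \eqref{eq:lc}, Fubini's theorem, and the inequalities of
Markov, Jensen, H\"older and Minkowski. It has two ingredients that, to our
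knowledge, are new. Both come from summing the \emph{square roots} of
probabilities.
\begin{enumerate}
\item \emph{An induction with a moving exponent} (Section~\ref{sec:main}).
Conditioning on a convex set $B$ costs a factor $\mu(B)^{-1/(2p)}$. We pay
this cost $p$ times by moving the exponent of the probabilities from $1/2$ to
$1$. This removes all the sorting and counting in \cite{La14}, together with
its combinatorial lemma and its second conditional estimate.
\item \emph{A half-page proof of the Paouris inequality}
(Section~\ref{sec:paouris}). It needs no densities, no Gaussian comparison or
concentration theorem, and no entropy or transport.
\end{enumerate}
A reader who takes Borell's lemma and the Paouris inequality as known needs
only Section~\ref{sec:main}.

We keep two ideas from \cite{La11,ALLPT,La14}: expanding a moment over
intersections of half-spaces, and applying the Paouris inequality to the
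coordinates whose conditional second moment is large. In particular, a form of
the estimate \eqref{eq:large} below appears in the proof of
\cite[Proposition~4]{La14}; we prove it in full. Using $k$ random directions
to study the $k$-th moment goes back to \cite{Pa,ALLOPT}. Inequality
\eqref{eq:packing} is a many-set variant of Borell's argument \cite{Bo}, and
comparing vectors by their signs under random hyperplanes is familiar from
\cite{GW}.

\section{Borell's lemma}

The following lemma is classical \cite{Bo}. We include the usual proof.

\begin{lemma}\label{lem:borell}
Let $Y$ be a log-concave vector, $f$ a seminorm, $p\ge1$ and $r>0$. If
$\PP(f(Y)\ge r)\le4^{-p}$, then
\[
\PP(f(Y)\ge s)\le e^{-ps/(2r)}\quad(s>r),
\qquad
\|f(Y)\|_q\le r(1+2q/p)\quad(q\ge1).
\]
\end{lemma}

\begin{proof}
For $\lambda=2r/(s+r)$, the triangle inequality gives
$\lambda\{f\ge s\}+(1-\lambda)\{f<r\}\subset\{f\ge r\}$. By \eqref{eq:lc},
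$\PP(f(Y)\ge s)^\lambda\le4^{-p}/(1-4^{-p})\le e^{-p}$, which implies the
first bound. Hence $f(Y)$ is stochastically dominated by $r(1+2\xi/p)$, where
$\xi$ is a standard exponential variable, and $\|\xi\|_q\le q$.
\end{proof}

In particular $\sigma(p)$ is finite. We assume from now on that $X$ is not
almost surely zero, so that $\sigma(p)>0$. Markov's inequality allows us to
take $f=|\ip u\cdot|$ with $|u|\le1$ and $r=4\sigma(p)$. This gives
\begin{equation}\label{eq:reg}
\sigma(q)\le4(1+2q/p)\,\sigma(p)\qquad(p,q\ge1).
\end{equation}

\section{The Paouris inequality by random hyperplanes}\label{sec:paouris}

\begin{lemma}\label{lem:paouris}
Let $X$ be any log-concave vector, $k$ a positive integer, and $R>0$. If
$R\ge400\,\E|X|$ and $R\ge3\sigma_X(k)$, then $\PP(|X|\ge R)\le2e^{-k/25}$.
\end{lemma}

\begin{proof}
Let $A=\{x:|x|\ge R\}$ and $b=R/20$. Let $g,g_1,\dots,g_k$ be independent
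standard Gaussian vectors. For $\eps\in\{-1,1\}^k$ define
\[
A_\eps=\{x\in A:\eps_j\ip{g_j}x>b\text{ for all }j\},
\qquad
K=\{y:|\ip{g_j}y|\le b\text{ for all }j\},
\]
and put $w_\eps=\mu(A_\eps)\mu(K)$. The set $\frac12A_\eps+\frac12K$ lies in
the cone $\{z:\eps_j\ip{g_j}z>0\text{ for all }j\}$. These cones are pairwise
disjoint, so \eqref{eq:lc} gives
\begin{equation}\label{eq:packing}
\sum_\eps\sqrt{w_\eps}\le1.
\end{equation}
By H\"older's inequality,
$(\sum w_\eps)^3\le(\sum\sqrt{w_\eps})^2\sum w_\eps^2\le\sum\mu(A_\eps)^2$.
Averaging over the $g_j$ and using Jensen's inequality, we get
\begin{equation}\label{eq:collision}
\Big(\E\sum_\eps w_\eps\Big)^3\le\E\sum_\eps\mu(A_\eps)^2.
\end{equation}

\emph{The left side.} For $x\in A$ we have $\PP(|\ip gx|\le b)\le b/R=1/20$.
Also $\int\PP(|\ip gy|>b)\,d\mu(y)\le\E|X|/b\le1/20$. By Fubini's theorem and
Jensen's inequality in $y$,
\[
\E\sum_\eps w_\eps
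=\int_A\int\PP\big(|\ip gx|>b\ge|\ip gy|\big)^k\,d\mu(y)\,d\mu(x)
\ge(9/10)^k\mu(A).
\]

\emph{The right side.} By rotation invariance in a plane containing the
nonzero vectors $x$ and $y$, the numbers $\ip gx$ and $\ip gy$ have the same
sign with probability $1-\angle(x,y)/\pi$. Therefore
\[
\E\sum_\eps\mu(A_\eps)^2
\le\int_A\int_A\Big(1-\frac{\angle(x,y)}\pi\Big)^k\,d\mu(y)\,d\mu(x)
\le2\,(2/3)^k\mu(A).
\]
For the last step, fix $x\in A$. Where $\angle(x,y)\ge\pi/3$, the integrand is
at most $(2/3)^k$. The remaining $y\in A$ satisfy $\ip{x/|x|}y\ge R/2$, so by
Markov's inequality their measure is at most $(2\sigma_X(k)/R)^k\le(2/3)^k$.

Now \eqref{eq:collision} gives
$\mu(A)^2\le2\,(2/3)^k(10/9)^{3k}=2\,(1.0935)^{-k}\le2e^{-2k/25}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Since $\|S_t\|_p\le\|S_t\|_{\lceil p\rceil}$, and
$\sigma(\lceil p\rceil)\le20\sigma(p)$ by \eqref{eq:reg}, we may assume that
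$p$ is an integer. Consider the half-spaces
\[
H=\{x:\eps x_i\ge s\},\qquad1\le i\le n,\quad\eps=\pm1,\quad s>t/2.
\]
Let $\nu$ be the measure on this family given by counting measure in
$(i,\eps)$ and by $s\,ds$ in $s$. Put
\[
F(x)=\int\ind_H(x)\,d\nu(H)=\frac12\sum_{i=1}^n\Big(x_i^2-\frac{t^2}4\Big)_+,
\qquad\text{so that}\qquad S_t\le\frac83F(X).
\]

\begin{lemma}\label{lem:step}
With $M=C(\sigma(p)^2+ne^{-ct})$, every closed convex set $B$ with $\mu(B)>0$
satisfies
\[
\int\mu(H\mid B)^{1/2}\,d\nu(H)\le M\mu(B)^{-1/(2p)}.
\]
\end{lemma}

\begin{proof}
Let $\beta=\mu(B)$ and let $Y$ have the log-concave law $\mu(\,\cdot\mid B)$.
Put $L=4000$ and
\[
a_i=\|Y_i\|_2,\qquad I=\{i:a_i>L\},\qquad
a=\Big(\sum_{i\in I}a_i^2\Big)^{1/2}=(\E|P_IY|^2)^{1/2}.
\]
Then $L\sqrt{|I|}\le a<\infty$. Apply Lemma~\ref{lem:paouris} to $P_IX$, with
$k=\lceil25\log(8/\beta)\rceil$ and $R=400\sqrt{|I|}+3\sigma(k)$. It gives
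\[
\PP(|P_IY|\ge R)\le\beta^{-1}\PP(|P_IX|\ge R)\le1/4.
\]
By Lemma~\ref{lem:borell}, $a\le5R\le a/2+15\sigma(k)$. Moreover
$1+2k/p\le200\big(1+\frac{\log(1/\beta)}{4p}\big)\le200\beta^{-1/(4p)}$, so
\eqref{eq:reg} yields
\begin{equation}\label{eq:large}
a\le30\sigma(k)\le C\beta^{-1/(4p)}\sigma(p).
\end{equation}

Let $b_i=\max\{a_i,L\}$. Since $\PP(|Y_i|\ge2b_i)\le1/4$,
Lemma~\ref{lem:borell} gives $\PP(|Y_i|\ge s)\le2e^{-s/(4b_i)}$ for all
$s\ge0$ (the bound is trivial for $s\le2b_i$). Consequently
\begin{align*}
\int\mu(H\mid B)^{1/2}\,d\nu(H)
&\le3\sum_{i\in I}\int_0^\infty e^{-s/(8a_i)}s\,ds
 +3n\int_{t/2}^\infty e^{-s/(8L)}s\,ds\\
&\le192a^2+Cne^{-t/(32L)}.
\end{align*}
The lemma follows from \eqref{eq:large} and $\beta\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $0\le j\le p$ define
\[
\theta_j=\frac12+\frac j{2p},\qquad
Z_j=\int\mu(H_1\cap\dots\cap H_j)^{\theta_j}\,d\nu(H_1)\cdots d\nu(H_j).
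\]
The empty intersection is $\R^n$, so $Z_0=1$. By Fubini's theorem,
$Z_p=\E F(X)^p$.

Let $1\le j\le p$ and $B=H_1\cap\dots\cap H_{j-1}$. If $\mu(B)>0$, then
$\theta_j\ge1/2$ and Lemma~\ref{lem:step} give
\[
\int\mu(B\cap H)^{\theta_j}\,d\nu(H)
\le\mu(B)^{\theta_j}\int\mu(H\mid B)^{1/2}\,d\nu(H)
\le M\mu(B)^{\theta_{j-1}}.
\]
If $\mu(B)=0$, the first and last expressions both vanish. Integrating over
$H_1,\dots,H_{j-1}$, we obtain $Z_j\le MZ_{j-1}$. Hence $\E F(X)^p\le M^p$,
and $\|S_t\|_p\le\frac83M$. This is \eqref{eq:main}.
\end{proof}

\section{The two applications}

The proof of Theorem~\ref{thm:main} is complete. We add that the form
\eqref{eq:main} also gives Theorems~2 and~3 of \cite{La14} directly, without
the estimates for joint distributions of order statistics used there. Write
$|x|_r=(\sum_i|x_i|^r)^{1/r}$.

\begin{corollary}
Let $X$ be as in Theorem~\ref{thm:main}. For $p\ge1$, $1\le m\le n$ and
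$2\le r<\infty$,
\[
\Big\|\max_{|I|=m}|P_IX|\Big\|_p
\le C\Big(\sqrt m\log\frac{en}m+\sigma(p)\Big),
\qquad
\big\||X|_r\big\|_p\le C\big(rn^{1/r}+\sigma(p)\big).
\]
\end{corollary}

\begin{proof}
For the first bound, use $\max_{|I|=m}|P_IX|\le t\sqrt m+S_t^{1/2}$ and apply
\eqref{eq:main} with $t=c^{-1}\log(n/m)$.

For the second, let $J\ge0$ be the least integer with
$ne^{-cJr}\le\sigma(p)^2$. Split the coordinates into the groups
$\{i:jr\le|X_i|<(j+1)r\}$ for $0\le j<J$ and the group $\{i:|X_i|\ge Jr\}$.
The triangle inequality gives
\[
|X|_r\le\sum_{0\le j<J}(j+1)r\,S_{jr}^{1/r}+S_{Jr}^{1/2}.
\]
By \eqref{eq:main}, $\|S_{Jr}^{1/2}\|_p\le C\sigma(p)$, and for $j<J$ we have
$\|S_{jr}^{1/r}\|_p\le\|S_{jr}\|_p^{1/r}\le Cn^{1/r}e^{-cj}$. Summing over $j$
finishes the proof.
\end{proof}

\end{document}
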